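\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Constrained and penalized estimation on arbitrary parameter spaces: an exact argmax theorem and Berry--Esseen bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
The argmax theorem of Yoshida and Yoshida gives the limit law of an estimator when the rescaled parameter spaces converge and the limit field has a unique maximizer. We replace these hypotheses by one condition that is necessary and sufficient. For mixed normal quadratic limits, uniqueness is automatic and convergence of the spaces is necessary.

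We then show that no geometric hypothesis is needed to approximate the law of the estimator. For a smooth contrast, independent and identically distributed observations and finite third moments, this law is within $Cn^{-1/2}$ of the law of the corresponding estimator in the Gaussian model. The constant is uniform over closed parameter sets and lower semicontinuous penalties, subject to two inequalities that keep the estimator at scale $n^{-1/2}$. The bound holds in the Wasserstein distance, and in total variation under a density condition on the score. The rate is optimal, and for exponential families the density condition is necessary. Selection probabilities are approximated at the same rate, which we illustrate with variance components in linear mixed models.

\section{Introduction}

This article asks when a constrained or penalized estimator has a limit distribution, and how well its distribution can be approximated whether or not a limit exists.

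We start from the known result. Let $\hat\theta_T$ maximize a random field $\mathbb H_T$ over $\Theta\subset\R^p$. Then $\hat u_T=a_T^{-1}(\hat\theta_T-\theta^*)$ maximizes
\[
\Z_T(u)=\exp\{\mathbb H_T(\theta^*+a_Tu)-\mathbb H_T(\theta^*)\}
\quad\text{over}\quad U_T=a_T^{-1}(\Theta-\theta^*).
\]
Suppose that $\Z_T$ tends to a field $\Z$, that $U_T$ tends to a set $U$, and that $\Z$ has a unique maximizer $\hat u$ on $U$. Yoshida and Yoshida \cite[Theorem 2.1]{YY} proved that $\hat u_T\to\hat u$ stably. Under one more hypothesis they also obtained an asymptotic representation of $\hat u_T$. Their theorem extends the cone approximations of Chernoff \cite{Ch}, Self and Liang \cite{SL}, Geyer \cite{Ge} and Andrews \cite{An}. Related theorems for weak convergence are due to van der Vaart \cite[Corollary 5.58]{vdV} and Cox \cite{Cox22}. These results give sufficient conditions and no error bounds.

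Our first result (Theorem \ref{exact}) is the exact form of this theorem. All asymptotic maximizers converge in distribution if and only if $\Z$ has one and the same unique maximizer on every cluster set of $(U_T)$. Stable convergence and the asymptotic representation then follow with no further assumption. In the mixed normal case, a limit law exists if and only if $U_T$ converges (Theorem \ref{converse}).

Thus a limit theorem cannot do without a geometric hypothesis. Our main result is that an approximation theorem can. Let $\hat\theta_n$ maximize $\sum_{i\le n}\ell(X_i,\theta)-\pi(\theta)$ over a closed set $\Theta$. Let $\hat v_n$ be the rescaled maximizer obtained when the sum is replaced by its Gaussian quadratic limit, with $\Theta$ and $\pi$ left as they are. Theorem \ref{BE} gives
\begin{equation}\label{intro}
\sup_{\Theta,\,\pi}\ \sup_{B\ \mathrm{Borel}}
\big|P[\sqrt n(\hat\theta_n-\theta^*)\in B]-P[\hat v_n\in B]\big|\le Cn^{-1/2}
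\end{equation}
under a third moment condition and a density condition on the score. Without the density condition the same bound holds in the Wasserstein distance. The set may be a cone, a cusp, a grid or a Cantor set. The penalty may be nonconvex or discontinuous. Both may depend on $n$.

The difficulty is that the Gaussian estimator is a discontinuous function of the score, and an arbitrarily small perturbation can change which face of $\Theta$ it lies on. We therefore do not compare the two maximizers path by path. For finite $\Theta$, a point can be a maximizer only if the score \emph{at that point} falls in a deterministic cell. These cells are slightly larger than those of the Gaussian problem, and their total excess volume is bounded independently of the number of points. This gives an abstract bound (Theorem \ref{TV}), from which (\ref{intro}) follows by a local limit theorem.

Section 2 states the general results and compares them with earlier work. Section 3 treats quasi-maximum likelihood and penalized estimation, including selection consistency. Sections 4--6 contain the proofs.

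\section{General theory}

\subsection{Settings}

We use the framework of \cite{YY}. Let $\Theta\subset\R^p$ and $\mathcal T\subset\R^q$ be measurable, and let $\theta^*\in\Theta$. For $T$ in an unbounded set $\mathbb T\subset(0,\infty)$, let $\mathbb H_T$ be a continuous random field on $\Theta\times\mathcal T$. Let $a_T\in GL(p)$ be deterministic with $a_T\to0$, and put
\[
U_T=a_T^{-1}(\Theta-\theta^*),\qquad
\Z_T(u,\tau)=\exp\{\mathbb H_T(\theta^*+a_Tu,\tau)-\mathbb H_T(\theta^*,\tau)\}.
\]
We fix arbitrary $\mathcal T$-valued random variables $\hat\tau_T$ and write $\Z_T(u)=\Z_T(u,\hat\tau_T)$. The closed ball of radius $r$ about $0$ is $B_r$, and $A(r)=A\cap B_r$.

Let $\V_T$ and $\Z$ be random elements of $C(\R^p)$, with the topology of locally uniform convergence, and let $\cG$ be a sub-$\sigma$-field. Recall that $\xi_T\to\xi$ $\cG$-stably if $E[Wf(\xi_T)]\to E[Wf(\xi)]$ for all bounded continuous $f$ and bounded $\cG$-measurable $W$. The first two conditions of \cite{YY} are as follows.
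\begin{description}
\item[{[A1]}] $\displaystyle\varlimsup_{R\to\infty}\varlimsup_{T\to\infty}
P\Big[\sup_{u\in U_T,\,|u|\ge R,\,\tau\in\mathcal T}\Z_T(u,\tau)\ge1\Big]=0$.
\item[{[A2]}] $\sup_{U_T(R)\times\mathcal T}|\Z_T-\V_T|\to0$ in probability for each $R$, and $\V_T\to\Z$ $\cG$-stably.
\end{description}

A closed set $F$ is a \emph{cluster set} if $d(\cdot,U_{T_n})\to d(\cdot,F)$ pointwise for some $T_n\to\infty$. We then write $U_{T_n}\to F$. Since $0\in U_T$, every sequence $T_n\to\infty$ has a subsequence of this kind \cite[Corollary 4.7, Theorem 4.18]{RW}. Hence $U=\{u:d(u,U_T)\to0\}$ is the intersection of all cluster sets. The remaining conditions of \cite{YY} can be put as follows.
\begin{description}
\item[{[A3]}] $U$ is the only cluster set.
\item[{[A4]}] Almost surely, $\Z$ has exactly one maximizer on $U$.
\item[{[A5]}] For large $T$, the fields $\V_T$ have maximizers on $U$ that form a tight family.
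\end{description}

An \emph{asymptotic maximizer} is a family of $U_T$-valued random variables with
\[
\hat u_T=O_P(1),\qquad \Z_T(\hat u_T)\ge\sup_{U_T}\Z_T-o_P(1).
\]
If $\hat\theta_T$ maximizes $\mathbb H_T(\cdot,\hat\tau_T)$ with probability tending to one, then [A1] makes $a_T^{-1}(\hat\theta_T-\theta^*)$ an asymptotic maximizer. Under [A1] and [A2] one always exists. Indeed, enumerate a dense subset of $U_T$ containing $0$, and take the first point at which $\Z_T\ge\max\{1,\sup\Z_T-1/T\}$, or take $0$ if the supremum is infinite.

\subsection{A limit theorem}

We replace [A3]--[A5] by a single condition.
\begin{description}
\item[{[A$^*$]}] There is a random variable $\hat u$ such that, for each cluster set $F$, almost surely $\hat u$ is the only maximizer of $\Z$ on $F$.
\end{description}

\begin{theorem}\label{exact}
Assume {\rm[A1]} and {\rm[A2]}. Every asymptotic maximizer converges in distribution if and only if {\rm[A$^*$]} holds. In that case, for every asymptotic maximizer $\hat u_T$:
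\begin{description}
\item[(i)] {\rm[A4]} holds with maximizer $\hat u$, and $\hat u_T\to\hat u$ $\cG$-stably.
\item[(ii)] $\hat u_T-\hat v_T=o_P(1)$ whenever $\hat v_T=O_P(1)$ is $U$-valued and $\V_T(\hat v_T)\ge\V_T(w)-o_P(1)$ for each $w\in U$.
\item[(iii)] There are $R_T\to\infty$ and maximizers $\hat v_T$ of $\V_T$ on $U(R_T)$ such that $\hat u_T-\hat v_T=o_P(1)$.
\end{description}
\end{theorem}

Since [A3] and [A4] imply [A$^*$], this contains \cite[Theorem 2.1]{YY}. Part (iii) makes [A5] unnecessary.

\begin{example}\label{cantor}
Let $\Theta$ be the middle-thirds Cantor set, $\theta^*=0$ and $a_T=T^{-\rho/2}$ with $\rho>0$ and $T\in\mathbb N$. Every positive multiple of $\bigcup_j3^j\Theta$ is a cluster set, so [A3] fails. Yet [A$^*$] holds, with $\hat u=0$, for the limit $\Z(u)=\exp(-d|u|^q)$, $d>0$, of a strongly penalized Bridge estimator in \cite[Theorem 4.1]{YY}.
\end{example}

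\subsection{Necessity of [A3]}

\begin{theorem}\label{converse}
Assume {\rm[A1]} and {\rm[A2]} with $\log\Z(u)=\Delta\cdot u-\Psi(u)$. Here $\Psi$ is a continuous random field with $\Psi(u)/|u|\to\infty$ as $|u|\to\infty$, and $\Delta$ has a conditional Lebesgue density given $\Psi$. Let $\hat u_T$ be any one asymptotic maximizer.
\begin{description}
\item[(i)] $\Z$ has an almost surely unique maximizer on each nonempty closed set. If $\hat w_T$ is its maximizer on $\overline{U_T}$, then $E[Wf(\hat u_T)]-E[Wf(\hat w_T)]\to0$ for all bounded continuous $f$ and bounded $\cG$-measurable $W$.
\item[(ii)] Suppose also that $\Psi$ is strictly convex and that the conditional density is positive. Then $\hat u_T$ converges in distribution if and only if {\rm[A3]} holds.
\end{description}
\end{theorem}

Part (ii) covers $\Psi(u)=\frac12u'\Gamma u$ with $\Gamma$ random and positive definite and $\Delta$ nondegenerate mixed normal. A Lasso term may be added to $\Psi$. For $a_T=T^{-1/2}I_p$, $T\in\mathbb N$, Condition [A3] is equivalent to Chernoff's cone condition \cite[Theorem 2.8]{YY}. So Chernoff's condition is necessary for a limit law.

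\subsection{An approximation theorem in total variation}\label{secTV}

The next theorem is nonasymptotic. Fix $K\ge1$ and $s\in(0,1]$, and put $m=p+4$. Let $D\subset\R^p$ be compact and convex with nonempty interior. Let $g:\R^p\to(-\infty,\infty]$ be deterministic and lower semicontinuous, with $S=\{g<\infty\}\subset D$. This function carries the constraint, the penalty and the quadratic term. Let $H$ be a random field with paths in $C^2(D)$, and put $Y=\partial H$. Let $\Delta$ be a random vector with a Lebesgue density.
\begin{description}
\item[{[D1]}] $g(0)=0$, and $g(u)\ge K^{-1}|u|^2-K$ for all $u$.
\item[{[D2]}] There is a random variable $\Lambda\ge1$ with $E\Lambda^m\le K$ such that all maximizers of $H-g$ lie in $B_\Lambda$, and
\[
|Y(0)|\le\Lambda,\qquad\|\partial Y(u)\|\le Ks(\Lambda+|u|)\quad(u\in D).
\]
\item[{[D3]}] There is an event $\Omega_0$ with $P[\Omega_0^c]\le Ks^2$ such that, for all $u\in S(s^{-1/2})$ and Borel sets $B$,
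\begin{align}
\big|P[\Omega_0,\,Y(u)\in B]-P[\Delta\in B]\big|&\le Ks(1+|u|)^2\int_B(1+|y|)^{-m}dy,\label{D3a}\\
E[\Lambda^m;\,\Omega_0,\,Y(u)\in B]&\le K\,\Leb(B).\label{D3b}
\end{align}
\end{description}

\begin{theorem}\label{TV}
Assume {\rm[D1]--[D3]}. Let $\hat u$ be any measurable maximizer of $H-g$, and let $\hat v$ be the almost surely unique maximizer of $\Delta\cdot u-g(u)$. There is a constant $C=C(p,K)$ such that
\[
\big|Eh(\hat u,Y(\hat u))-Eh(\hat v,\Delta)\big|\le Cs
\]
for every Borel function $h$ with $|h(u,y)|\le1+|u|+|y|$.
\end{theorem}

The theorem does not require $\Delta$ to be Gaussian or the observations to be independent. It also approximates the joint law of the estimator and the gradient at the estimator.

\subsection{Relationship to previous studies}

The closest results to Theorem \ref{exact} are \cite[Theorem 2.1]{YY} and \cite[Theorem 1]{Cox22}. The latter holds in general metric spaces, which we do not treat. Both assume set convergence and uniqueness. Our proof of sufficiency is the usual subsequence argument; the new part is the converse. Ferger \cite{Fe} studied limits with several maximizers. The uniqueness in Theorem \ref{converse}(i) is a known fact; see \cite{KP,Cox20}. Brunel \cite{Br} and Lee, Bhattacharya and Subba Rao \cite{LBS} give recent limit theorems and expansions under convex constraints.

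Error bounds for M-estimators have mostly concerned normal approximation. Pfanzagl \cite{Pf} gave asymptotic expansions. Bounds over convex sets are in \cite{SZ,CYZ}. Anastasiou and Gaunt \cite{AG} obtained the Wasserstein rate $n^{-1/2}$ for regular maximum likelihood estimators. Bachoc and Fathi \cite{BF} treated general M-estimators at interior points, up to a logarithmic factor. Imaizumi and Otsu \cite{IO} approximate the maximizer of an empirical process by that of a Gaussian process, under conditions on the covariance. We know of no earlier bound of order $n^{-1/2}$, in either of our two distances, that is uniform over closed sets or over penalties.

Several tools are borrowed. The cells of Section 5 are translates of the Laguerre cells of semi-discrete optimal transport. Stability estimates for such cells, as in \cite{BK}, concern general perturbations and grow with the number of points. Lemma \ref{volume} avoids this by using only a quadratic perturbation. The counting of maximizers is modelled on the Kac--Rice method and Bulinskaya's lemma \cite{AW}, and Lemma \ref{finite} uses Minty's parametrization \cite{Mi}. The truncation and Fourier estimates of Section 6 follow \cite{BR}. The stabilizing effect of a random linear term on a nonconvex optimizer, which we use in Section 6, is known in online learning \cite{SN}.

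\section{Quasi-maximum likelihood and penalized estimation}

\subsection{Settings}

Let $X,X_1,X_2,\dots$ be independent and identically distributed in a measurable space $\mathcal X$. Let $\Theta_0\subset\R^p$ be compact and convex with nonempty interior. The point $\theta^*\in\Theta_0$ may lie on its boundary. Let $\ell(x,\theta)$ be measurable in $x$ and of class $C^3(\Theta_0)$ in $\theta$. Put
\[
M(x)=\max_{1\le j\le3}\sup_{\theta\in\Theta_0}|\partial_\theta^j\ell(x,\theta)|,\qquad
L(\theta)=E[\ell(X,\theta)-\ell(X,\theta^*)].
\]
\begin{description}
\item[{[M1]}] $EM(X)^3<\infty$.
\item[{[M2]}] $\partial L(\theta^*)=0$, and $\Gamma=-\partial^2L(\theta^*)$ and $\Sigma=\Var[\partial_\theta\ell(X,\theta^*)]$ are positive definite.
\item[{[M3]}] There are $k\ge1$, $K_0<\infty$ and a set $A\subset\mathcal X^k$ of positive probability such that, for all $\theta\in\Theta_0$ near $\theta^*$ and Borel sets $B$,
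\[
P\Big[(X_1,\dots,X_k)\in A,\ \sum_{i=1}^k\partial_\theta\ell(X_i,\theta)\in B\Big]\le K_0\,\Leb(B).
\]
\end{description}

Let $\Theta\subset\Theta_0$ be closed with $\theta^*\in\Theta$, and let $\pi:\Theta\to\R$ be deterministic and lower semicontinuous. For $\kappa\ge1$, we call $(\Theta,\pi)$ \emph{$(n,\kappa)$-admissible} if
\begin{equation}\label{adm}
L(\theta)\le-\kappa^{-1}|\theta-\theta^*|^2,\qquad
\pi(\theta)\ge\pi(\theta^*)-\kappa\big(1+\sqrt n\,|\theta-\theta^*|\big)\qquad(\theta\in\Theta).
\end{equation}
The first inequality is identifiability. By [M2] and compactness, it holds for some $\kappa$ as soon as $L<0$ on $\Theta\setminus\{\theta^*\}$, and it passes to subsets with the same $\kappa$.

The second inequality limits the bias caused by the penalty. It holds for every nonnegative penalty that vanishes at $\theta^*$. It also holds for $\lambda_n\sum_j|\theta_j|^q$ with $0\le\lambda_n=O(\sqrt n)$ and $0\le q\le1$, where $q=0$ counts the nonzero coordinates. This is because $|x|^q\ge|a|^q-|a|^{q-1}|x-a|$ for $a\neq0$.

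Let $\hat\theta_n$ be any measurable maximizer of $\sum_{i\le n}\ell(X_i,\theta)-\pi(\theta)$ on $\Theta$. Put $\hat u_n=\sqrt n(\hat\theta_n-\theta^*)$ and $U_n=\sqrt n(\Theta-\theta^*)$. With $\Delta\sim N_p(0,\Sigma)$, the Gaussian counterpart of $\hat u_n$ is the almost surely unique point
\[
\hat v_n=\operatorname*{argmax}_{u\in U_n}\Big\{\Delta\cdot u-\tfrac12u'\Gamma u-\pi(\theta^*+n^{-1/2}u)\Big\}.
\]

\subsection{Accuracy of the Gaussian approximation}

\begin{theorem}\label{BE}
Assume {\rm[M1]} and {\rm[M2]}, and fix $\kappa$. There is a constant $C$ such that the following hold for all $n$ and all $(n,\kappa)$-admissible pairs $(\Theta,\pi)$.
\begin{description}
\item[(i)] $|Eh(\hat u_n)-Eh(\hat v_n)|\le Cn^{-1/2}$ for every $1$-Lipschitz function $h$.
\item[(ii)] If {\rm[M3]} holds, the same bound holds for every Borel function $h$ with $|h(u)|\le1+|u|$.
\end{description}
\end{theorem}

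Suppose that $\pi=0$ and that $\Theta-\theta^*$ agrees near $0$ with a closed cone, convex or not. Then $\hat v_n$ equals the classical limit $\hat u$ unless $|\Delta|\ge c\sqrt n$. So Theorem \ref{BE} gives the rate $n^{-1/2}$ in the theorems of Chernoff and of Self and Liang. If instead $\pi=0$ and $\Theta$ is the Cantor set, then $\hat u_n$ has no limit law by Theorem \ref{converse}, but Theorem \ref{BE} still applies.

\begin{remark}
(i) The rate is optimal. Take $\ell(x,\theta)=-(x-\theta)^2/2$, $\Theta=[-1,1]$ and $\pi=0$. Let $X$ be bounded, with a bounded density, mean $0$, variance $1$ and $EX^3\ne0$. Expanding the characteristic function gives
\[
E\sin\hat u_n-E\sin\hat v_n=-\frac{EX^3}{6\sqrt{en}}+O(n^{-1}).
\]

(ii) For an exponential family $\ell(x,\theta)=\theta\cdot x-\psi(\theta)$, Condition [M3] says that some convolution power of the law of $X$ is not singular. It is then necessary for part (ii) of the theorem. Indeed, suppose it fails, $\pi=0$ and $\theta^*$ is interior to $\Theta$. With probability tending to one, $\hat\theta_n$ is the image of the sample mean under the local diffeomorphism $(\partial\psi)^{-1}$. So the total variation distance tends to $1$.

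(iii) We do not know the exact condition for part (ii) outside exponential families. We also do not treat growing dimension, nonsmooth $\ell$ or data-dependent penalties.
\end{remark}

The following criterion for [M3] adapts an argument of Bhattacharya and Ghosh \cite{BG}.

\begin{lemma}\label{crit}
Let $X=(X^\circ,\mathsf Y)$, where $\mathsf Y\in\R^d$ has a conditional Lebesgue density given $X^\circ$. Suppose that $\partial_y\partial_\theta\ell$ exists and is continuous in $(y,\theta)$. Suppose also that there is no $a\ne0$ with $\partial_y(a\cdot\partial_\theta\ell)(X,\theta^*)=0$ almost surely. Then {\rm[M3]} holds with $k=p$.
\end{lemma}

\begin{proof}
Given a proper subspace of $\R^p$, one of the vectors $\partial_{y_j}\partial_\theta\ell(X,\theta^*)$ lies outside it with positive probability. By induction we can choose one coordinate of each of $\mathsf Y_1,\dots,\mathsf Y_p$, forming a vector $z$, so that the Jacobian of $\sum_{i\le p}\partial_\theta\ell(X_i,\theta^*)$ in $z$ is invertible with positive probability.

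By continuity and a countable union, there are a ball $Q$, an invertible matrix $J$ and constants $\rho,N>0$ for which the following event $A$ has positive probability. First, $z\in Q$. Second, the conditional density of $z$ given the other variables is at most $N$ at $z$. Third, with the other variables fixed, the Jacobian stays within $\frac12\|J^{-1}\|^{-1}$ of $J$ on $Q\times\{|\theta-\theta^*|\le\rho\}$. On $A$, the sum of scores is an injective function of $z\in Q$ whose inverse has Lipschitz constant at most $2\|J^{-1}\|$. This gives [M3].
\end{proof}

\subsection{Selection consistency}

Weak convergence does not control the probability that a coordinate is exactly zero, and \cite[Theorem 4.3]{YY} needs additional sufficient conditions for this purpose. Taking $h$ to be an indicator in Theorem \ref{BE}(ii) gives an exact reduction.

\begin{corollary}\label{select}
Assume {\rm[M1]--[M3]}, and let $(\Theta_n,\pi_n)$ be $(n,\kappa)$-admissible. If $\theta_j^*=0$ for $j\in\mathcal J$, then
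\[
\big|P[\hat\theta_{n,j}=0\ (j\in\mathcal J)]-P[\hat v_{n,j}=0\ (j\in\mathcal J)]\big|\le Cn^{-1/2}.
\]
In particular, $\hat\theta_n$ is selection consistent if and only if its Gaussian counterpart is.
\end{corollary}

\begin{example}
The corollary fails without [M3]. Let $X$ be a pair of independent random signs, $\ell(x,\theta)=-|x-\theta|^2/2$ and $\pi=0$. For odd $n>5$, take
\[
\Theta_n=\{(k/n,\ n^{-3}1_{\{k\text{ odd}\}}):k\text{ an integer},\ |k|\le n\}.
\]
The first coordinate of the sample mean is $k/n$ with $k$ odd, and the nearest point of $\Theta_n$ is $(k/n,n^{-3})$. Hence $P[\hat\theta_{n,2}=0]=0$, whereas $P[\hat v_{n,2}=0]\to1/2$.
\end{example}

\subsection{Linear mixed model}

Let $\mathsf Y\sim N(\mathsf X\beta,\mathsf Z\mathsf D\mathsf Z'+\sigma^2I)$ given covariate matrices $(\mathsf X,\mathsf Z)$ that have moments of all orders. Let $\ell$ be the log likelihood of $\theta=(\beta,\sigma^2,\mathsf D)$. Take $\Theta=\Theta_0$ to be the product of a closed ball, a compact interval in $(0,\infty)$ and $\{\mathsf D\succeq0:\|\mathsf D\|\le R\}$. Assume that the Fisher information is nondegenerate and that $L<0$ away from $\theta^*$. As in \cite[Section 4.4]{YY}, use
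\[
\pi(\theta)=n^{r/2}\sum_i\lambda_i\mathsf D_{ii}^q\qquad(\lambda_i>0,\ 0<q\le1,\ 0\le r\le1).
\]

Conditions [M1], [M2] and (\ref{adm}) hold. Lemma \ref{crit} also applies. Indeed, if $a\cdot\partial_\theta\ell(X,\theta^*)$ does not depend on $\mathsf Y$, it equals its conditional mean $0$, and so $a=0$. Hence (\ref{intro}) holds in all dimensions and for every rank of $\mathsf D^*$.

Put $N=\{i:\mathsf D^*_{ii}=0\}$. If $q<r/2$, then
\begin{equation}\label{lmm}
P\big[\{i:\hat{\mathsf D}_{ii}=0\}\ne N\big]\le Cn^{-1/2}.
\end{equation}
For scalar responses and two random effects, convergence of this probability to zero was obtained in \cite[Theorem 4.7]{YY}.

It suffices to prove (\ref{lmm}) for $\hat v_n$. Comparison with $u=0$ gives $|\hat v_n|\le C(1+|\Delta|)$. So a nonzero diagonal entry is lost only if $|\Delta|\ge c\sqrt n$. Next, set the rows and columns of $\mathsf D$ indexed by $N$ to zero. This moves $\hat v_n$ within $U_n$ by a distance $\delta\le|\hat v_n|$. Since $|\mathsf D_{ij}|\le C\mathsf D_{ii}^{1/2}$, the penalty drops by at least $cn^{r/2-q}\delta^{2q}$. The other terms change by at most $C(1+|\Delta|)\delta$. As $2q<1$, the event $\delta>0$ forces $n^{r/2-q}\le C(1+|\Delta|)^2$. The Gaussian tail bound gives (\ref{lmm}).

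\section{Proof of Theorems \ref{exact} and \ref{converse}}

Let $\cM_F(z)$ be the set of maximizers of $z\in C(\R^p)$ on a closed set $F$. For compact $Q$, the set $\{z:\cM_F(z)\cap Q\neq\emptyset\}$ is closed. So the events and maximizers below are measurable.

\begin{lemma}\label{sub}
Assume {\rm[A2]}. Let $\hat u_T$ be an asymptotic maximizer. If $U_{T_n}\to F$ and $(\V_{T_n},\hat u_{T_n})\to(\Z',u')$ in distribution, then $u'\in\cM_F(\Z')$ almost surely.
\end{lemma}

\begin{proof}
The distance functions converge locally uniformly, so $u'\in F$. Given $w\in F$, choose $w_n\in U_{T_n}$ with $w_n\to w$. By [A2], $\V_{T_n}(\hat u_{T_n})\ge\V_{T_n}(w_n)-o_P(1)$. Evaluation is jointly continuous, so $\Z'(u')\ge\Z'(w)$ almost surely. Now let $w$ run through a countable dense subset of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
{\bf Sufficiency.} Assume [A$^*$]. Every cluster set contains the support of the law of $\hat u$, and so does their intersection $U$. Thus $\cM_U(\Z)=\cM_F(\Z)=\{\hat u\}$ almost surely for each cluster set $F$.

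Let $W$ be bounded and $\cG$-measurable. Every sequence tending to infinity has a subsequence along which $U_{T_n}\to F$ and $(W,\V_{T_n},\hat u_{T_n})\to(W',\Z',u')$ in distribution. By [A2], $(W',\Z')$ has the law of $(W,\Z)$. By Lemma \ref{sub}, $u'$ is the unique maximizer of $\Z'$ on $F$, and hence on $U$. So $(W',u')$ has the law of $(W,\hat u)$, which proves (i).

For (ii), adjoin $\hat v_{T_n}$ to the vector. Its limit $v'$ belongs to $\cM_U(\Z')$ by the argument of Lemma \ref{sub}, so $v'=u'$.

For (iii), let $\hat v_T^R$ be a measurable maximizer of $\V_T$ on $U(R)$. Its limit equals $u'$ on the event $|u'|\le R$. Hence
\[
\varlimsup_{T\to\infty}P[|\hat u_T-\hat v_T^R|\ge1/R]\le P[|\hat u|>R].
\]
It remains to let $R=R_T$ tend to infinity slowly enough.

{\bf Necessity.} Suppose that all asymptotic maximizers converge in distribution. They have a common limit law $\mu$, because two of them can be combined by using each on an unbounded part of $\mathbb T$. Fix one of them, $\hat u_T$, and a cluster set $F$. Choose $T_n\uparrow\infty$ and $(\Z',u')$ as in Lemma \ref{sub}. For a closed ball $Q$ and $\delta>0$, let $E_{n,\delta}$ be the event that
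\[
\Z_{T_n}(w)>\Z_{T_n}(\hat u_{T_n})-\delta\quad\text{for some }w\in U_{T_n}\text{ with }d(w,Q)<\delta .
\]
Approximate given points $w_1,\dots,w_l\in F\cap Q$ by points of $U_{T_n}$. By [A2] and the portmanteau theorem,
\[
\varliminf_nP[E_{n,\delta}]\ge P\big[\max_i\Z'(w_i)>\Z'(u')-\delta\big].
\]
Letting the $w_i$ exhaust a dense subset of $F\cap Q$ gives
\[
\varliminf_nP[E_{n,\delta}]\ge\alpha:=P[\cM_F(\Z')\cap Q\ne\emptyset].
\]
The same bound holds with some sequence $\delta_n\to0$ in place of $\delta$.

On $E_{n,\delta_n}$, replace $\hat u_{T_n}$ by such a point $w$, chosen from a countable dense subset of $U_{T_n}$. The result is again an asymptotic maximizer, so its limit law is $\mu$. Therefore $P[u'\in Q]=\mu(Q)\ge\alpha$. Since $u'\in\cM_F(\Z')$, it follows that almost surely $\cM_F(\Z')$ meets $Q$ only if $u'\in Q$. Applying this to all rational balls gives $\cM_F(\Z')=\{u'\}$.

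Thus $\Z$ has a unique maximizer $\hat u_F$ on each cluster set $F$, and its law is $\mu$. For two cluster sets $F$ and $F'$ we get $\mu(F\cap F')=1$. So $\hat u_F$ and $\hat u_{F'}$ both maximize $\Z$ on $F\cap F'$, and by uniqueness they are equal almost surely. This is [A$^*$].
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(i) Given $\Psi$ and a nonempty closed set $F$, the function $x\mapsto\max_{u\in F}\{x\cdot u-\Psi(u)\}$ is finite and convex. Each maximizer is a subgradient of it at $x$. A finite convex function is differentiable almost everywhere, so the maximizer $\hat u_F$ of $\Z$ is almost surely unique.

Let $U_{T_n}\to F$. The points $\hat w_{T_n}$ are bounded path by path, because $\Z(\hat w_{T_n})\ge\Z(0)$. Their limit points maximize $\Z$ on $F$, so $\hat w_{T_n}\to\hat u_F$ almost surely. Theorem \ref{exact}, with $\{T_n\}$ as index set, gives $\hat u_{T_n}\to\hat u_F$ stably. Every sequence has such a subsequence, and (i) follows.

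(ii) We claim that the law of $\hat u_F$ has support $F$. Fix $\Psi$ and $w\in F$, and let $x_0$ be a subgradient of $\Psi$ at $w$. Then $w$ is the only maximizer of $x_0\cdot u-\Psi(u)$ on $\R^p$. By compactness, the maximizers of $x\cdot u-\Psi(u)$ on $F$ tend to $w$ as $x\to x_0$. Every neighborhood of $x_0$ has positive conditional probability, which proves the claim.

If $\hat u_T$ has a limit law, every cluster set therefore equals the support of that law, and [A3] holds. The converse follows from Theorem \ref{exact}.
\end{proof}

\section{Proof of Theorem \ref{TV}}

In this section $C$ depends only on $p$ and $K$. Put $f=H-g$. Condition [D1] gives
\begin{equation}\label{growth}
g(u)\le x\cdot u\quad\Longrightarrow\quad|u|\le K(1+|x|).
\end{equation}
The maximizer $\hat v$ is unique by the argument for Theorem \ref{converse}(i), and $|\hat v|\le K(1+|\Delta|)$. For $0\in S'\subset S$, $u\in S'$ and $\lambda\ge0$, define the cell
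\[
\cC_\lambda(u;S')=\Big\{y\in\R^p:\ g(w)\ge g(u)+y\cdot(w-u)-\frac\lambda2|w-u|^2\ \text{ for all }w\in S'\Big\}.
\]
It increases with $\lambda$.

\begin{lemma}\label{volume}
If $S'$ is finite, $0\le\lambda\le1/(2K)$ and $r\ge1$, then
\[
\sum_{u\in S'}\Leb\big(\{\cC_\lambda(u;S')\setminus\cC_0(u;S')\}\cap B_r\big)\le C\lambda r^p .
\]
\end{lemma}

\begin{proof}
Expanding the square shows that $y\in\cC_\lambda(u;S')$ if and only if, for $x=y+\lambda u$, the point $u$ maximizes $x\cdot w-g(w)-\frac\lambda2|w|^2$ over $w\in S'$. Hence the translates $\cC_\lambda(u;S')+\lambda u$ cover $\R^p$ and overlap only in hyperplanes.

Comparison with $w=0$ and (\ref{growth}) give $|u|\le K(1+|x|)$. If also $|y|\le r$, then $1+|x|\le(1+r)/(1-\lambda K)$, and so $|x|\le(1+4K\lambda)r$. Therefore
\[
\sum_u\Leb(\cC_\lambda(u;S')\cap B_r)\le(1+4K\lambda)^p\,\Leb(B_r).
\]
For $\lambda=0$ the sum equals $\Leb(B_r)$. Subtracting proves the lemma.
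\end{proof}

Put
\[
J=\lceil\Lambda\rceil,\qquad\lambda_j=6K^2sj,\qquad c_0=\frac1{12K^3},\qquad\Omega_1=\Omega_0\cap\{sJ^2\le c_0\}.
\]
If $j\ge1$ and $sj^2\le c_0$, then $\lambda_j\le1/(2K)$ and $2j\le s^{-1/2}$. Since $EJ^4\le C$, we have $P[\Omega_1^c]\le Cs^2$.

\begin{lemma}\label{cell}
On $\Omega_1$, suppose that $0\in S'\subset S$, $u\in S'(2J)$ and
\begin{equation}\label{near}
f(w)\le f(u)+\frac s2|w-u|^2\qquad(w\in S').
\end{equation}
Then $Y(u)\in\cC_{\lambda_J}(u;S')\cap B_{2J}$.
\end{lemma}

\begin{proof}
Write $y=Y(u)$. By [D2], $|y|\le J+6KsJ^2\le2J$. On $D(4KJ)$ we have $\|\partial Y\|\le5K^2sJ$. So Taylor's formula and (\ref{near}) give the inequality defining the cell for all $w\in S'(4KJ)$. For $w=0$ it reads $g(u)-y\cdot u\le\frac12\lambda_J|u|^2$.

If $|w|>4KJ$, then $g(w)>y\cdot w$ by (\ref{growth}), and $|w-u|\ge|u|$. Hence
\[
g(w)-y\cdot w>0\ge g(u)-y\cdot u-\tfrac12\lambda_J|w-u|^2 .\qedhere
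\]
\end{proof}

\begin{lemma}\label{finite}
Almost surely on $\Omega_1$, the function $f$ has finitely many maximizers.
\end{lemma}

\begin{proof}
Fix $j$ with $sj^2\le c_0$, and write $\lambda=\lambda_j$. In this proof, $O(\cdot)$ may depend on $j$ and $s$. Consider the deterministic set
\[
\mathcal N=\{(u,y):u\in S(j),\ y\in\cC_\lambda(u;S)\cap B_{2j}\}.
\]
For two of its points, adding the defining inequalities gives $(y-y')\cdot(u-u')\ge-\lambda|u-u'|^2$. With $x=y+2\lambda u$ and $x'=y'+2\lambda u'$, this implies
\[
|u-u'|\le|x-x'|/\lambda,\qquad|y-y'|\le3|x-x'|.
\]
So $\mathcal N$ is a Lipschitz image of a bounded subset of $\R^p$. It therefore contains a $\delta$-net with $O(\delta^{-p})$ points.

Let $N_\delta$ be the number of net points $(u',y')$ with $|Y(u')-y'|\le2\delta$. By (\ref{D3b}), $E[N_\delta;\Omega_0]=O(1)$ as $\delta\to0$. On $\Omega_1\cap\{J=j\}$, the map $Y$ is $1$-Lipschitz on $D(j)$, and Lemma \ref{cell} gives $(u,Y(u))\in\mathcal N$ for every maximizer $u$. Thus every maximizer is within $\delta$ of the first coordinate of a point counted by $N_\delta$. The number of maximizers is at most $\varliminf_kN_{1/k}$, which is finite almost surely by Fatou's lemma.
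\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
Let $\mu$ and $\nu$ be the laws of $(\hat u,Y(\hat u))$ and $(\hat v,\Delta)$. Put $\omega(u,y)=1+|u|+|y|$. By [D2],
\begin{equation}\label{Ydiff}
|Y(\hat u)-Y(0)|\le2Ks\Lambda^2 .
\end{equation}
By (\ref{D3a}) at $u=0$, we have $E|\Delta|\le E|Y(0)|+Cs$. So $\omega$ is integrable for $\mu$ and $\nu$. Fix a continuous function $h$ with $0\le h\le\omega$.

{\bf (i) Discretization.} Choose increasing finite sets $S_k\subset S$ containing $0$ such that the points $(u,g(u))$, $u\in\bigcup_kS_k$, are dense in the graph of $g|_S$. Put
\[
N_k=1_{\Omega_1}\sum_{u\in S_k(2J)}h(u,Y(u))\,1\{Y(u)\in\cC_{\lambda_J}(u;S_k)\cap B_{2J}\}.
\]
We claim that, almost surely,
\begin{equation}\label{lsc}
h(\hat u,Y(\hat u))1_{\Omega_1}\le\varliminf_kN_k .
\end{equation}
By Lemma \ref{finite}, there is a random $\rho\in(0,1]$ such that $\hat u$ is the only maximizer in $\hat u+B_\rho$. For large $k$, let $u_k$ maximize $f$ on $S_k\cap(\hat u+B_\rho)$. Density of the graph gives $f(u_k)\to\max f$, and upper semicontinuity then gives $u_k\to\hat u$.

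Condition (\ref{near}) holds for $u=u_k$ and $w\in S_k\cap(\hat u+B_\rho)$. For the other $w\in S_k$ and large $k$, we have $|w-u_k|\ge\rho/2$ and $f(w)\le\max f\le f(u_k)+s\rho^2/8$. So (\ref{near}) holds on all of $S_k$. As $|u_k|\le2J$, Lemma \ref{cell} shows that $u_k$ is counted in $N_k$. This proves (\ref{lsc}).

{\bf (ii) The upper bound.} Write $\cC_\lambda(u)=\cC_\lambda(u;S_k)$, and let $\hat v_k$ maximize $\Delta\cdot u-g(u)$ on $S_k$. We split $N_k$ according to whether $Y(u)\in\cC_0(u)$.

The cells $\cC_0(u)$ partition $\R^p$ up to a null set, and $|u|\le K(1+|y|)$ for $y\in\cC_0(u)$. By (\ref{D3a}), the terms with $Y(u)\in\cC_0(u)$ have total expectation at most
\[
Eh(\hat v_k,\Delta)+Cs\int(1+|y|)^{3-m}dy\le Eh(\hat v_k,\Delta)+Cs .
\]
On $\{J=j\}$, the other terms satisfy $h\le5j$, and $\Lambda\ge j/2$. By (\ref{D3b}) and Lemma \ref{volume}, their total expectation is at most
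\[
\sum_{j:\,sj^2\le c_0}5j\,K(2/j)^m\sum_{u\in S_k}\Leb\big(\{\cC_{\lambda_j}(u)\setminus\cC_0(u)\}\cap B_{2j}\big)
\le Cs\sum_{j\ge1}j^{p+2-m}\le Cs .
\]
Density of the graph and uniqueness give $\hat v_k\to\hat v$ almost surely, and $|\hat v_k|\le K(1+|\Delta|)$. By (\ref{lsc}), Fatou's lemma and dominated convergence,
\[
E[h(\hat u,Y(\hat u));\Omega_1]\le Eh(\hat v,\Delta)+Cs .
\]
By (\ref{Ydiff}) and the Cauchy--Schwarz inequality, $\Omega_1^c$ contributes at most
\[
E[3\Lambda+2Ks\Lambda^2;\Omega_1^c]\le Cs .
\]
Taking the supremum over $h$ and using the regularity of finite Borel measures, we obtain
\begin{equation}\label{plus}
\int\omega\,d(\mu-\nu)_+\le Cs .
\end{equation}

{\bf (iii) The lower bound.} The measure $(\mu-\nu)_-$ is dominated by $\nu$, so it is carried by the set $\{|u|\le K(1+|y|)\}$. Hence
\begin{align*}
\frac1{K+1}\int\omega\,d(\mu-\nu)_-&\le\int(1+|y|)\,d(\mu-\nu)_-\\
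&=\int(1+|y|)\,d(\mu-\nu)_++E|\Delta|-E|Y(\hat u)| .
\end{align*}
The last line is at most $Cs$, by (\ref{plus}), (\ref{Ydiff}) and $E|\Delta|\le E|Y(0)|+Cs$. Together with (\ref{plus}), this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{BE}}

Put $s=n^{-1/2}$ and $m=p+4$. The constants $C,c>0$ do not depend on $n$, $\Theta$ or $\pi$. We may assume that $n$ exceeds such a constant, since $|\hat u_n|+|\hat v_n|\le C\sqrt n$.

We truncate the contrast by $\ell_n(x,\theta)=\ell(x,\theta)1\{M(x)\le\sqrt n\}$, and define $L_n$ from $\ell_n$ as $L$ was defined from $\ell$. By [M1],
\begin{equation}\label{trunc}
|\partial^jL_n-\partial^jL|\le Cs^2\quad(j=1,2,3),\qquad
\|\Var[\partial_\theta\ell_n(X,\theta)]-\Sigma\|\le C(s+|\theta-\theta^*|).
\end{equation}
Split $I_0=\{1,\dots,n\}$ into two sets $I_1,I_2$ of sizes at least $n/3$, and put
\[
G_a(\theta)=s\sum_{i\in I_a}\{\partial_\theta\ell_n(X_i,\theta)-\partial L_n(\theta)\}\qquad(a=0,1,2).
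\]

Let $t_0\in(0,1]$ be a small constant, to be fixed in the proof of Lemma \ref{LLT}. Let $\zeta_1,\zeta_2$ be random vectors, independent of each other and of the data, and put $\zeta_0=\zeta_1+\zeta_2$. We treat two cases together.
\begin{description}
\item[(a)] [M3] holds and $\zeta_1=\zeta_2=0$.
\item[(b)] $\zeta_1$ and $\zeta_2$ have fixed laws with finite moments of order $m$, and their characteristic functions vanish for $|t|\ge t_0$. The constants may depend on these laws.
\end{description}
We shall apply Theorem \ref{TV} with $D=\sqrt n(\Theta_0-\theta^*)$ and
\begin{align*}
g(u)&=\tfrac12u'\Gamma u+\pi(\theta^*+su)-\pi(\theta^*)\quad(u\in U_n),\qquad g(u)=\infty\quad(u\notin U_n),\\
H(u)&=\sum_{i=1}^n\{\ell_n(X_i,\theta^*+su)-\ell_n(X_i,\theta^*)\}+\tfrac12u'\Gamma u+s\,\zeta_0\cdot u .
\end{align*}
Then $\hat v=\hat v_n$, and
\[
Y(u)=G_0(\theta^*+su)+s\zeta_0+b(u),\qquad b(u)=s^{-1}\partial L_n(\theta^*+su)+\Gamma u .
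\]
By (\ref{trunc}) and [M2],
\begin{equation}\label{bias}
\|\partial b(u)\|\le Cs(1+|u|),\qquad|b(u)|\le Cs(1+|u|)^2 .
\end{equation}

\begin{lemma}\label{D12}
Put $\Lambda_a=1+|\zeta_a|+\sup_{\Theta_0}(|G_a|+|\partial G_a|)$ for $a=1,2$. Conditions {\rm[D1]} and {\rm[D2]} hold with $\Lambda=C_1(\Lambda_1+\Lambda_2)$, for constants $C_1$ and $K$ that do not depend on $(n,\Theta,\pi)$.
\end{lemma}

\begin{proof}
Condition [D1] follows from (\ref{adm}) and $\Gamma>0$. For $j\le2$, $\partial^jG_a(\theta)$ is a sum of independent centered terms that are bounded by $2$ and have total variance at most $EM^2$. By Bernstein's inequality, its $m$-th moment is bounded uniformly in $\theta$ and $n$. As $m>p$, Sobolev's inequality
\[
\sup_{\Theta_0}|F|^m\le C\int_{\Theta_0}(|F|^m+|\partial F|^m)\,d\theta
\]
gives $E\Lambda_a^m\le C$. The bounds on $Y(0)$ and $\partial Y$ follow from (\ref{bias}). Finally, (\ref{adm}) and (\ref{trunc}) give
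\begin{equation}\label{coercive}
H(u)-g(u)\le-\kappa^{-1}|u|^2+C(\Lambda_1+\Lambda_2)(1+|u|).
\end{equation}
Since $H(0)-g(0)=0$, all maximizers lie in $B_\Lambda$ when $C_1$ is large.
\end{proof}

In case (b), let $E_1$ and $E_2$ be the sure event. In case (a), shrink the set $A$ of [M3] so that $M(x_1),\dots,M(x_k)$ are bounded on it. Then truncation has no effect on $A$ for large $n$. Form $\lfloor|I_a|/k\rfloor$ disjoint blocks of $k$ indices in $I_a$, for $a=1,2$. Call a block \emph{good} if its observations lie in $A$. Let $E_a$ be the event that $I_a$ has at least half the expected number of good blocks. In both cases put $E_0=E_1\cap E_2$. By Hoeffding's inequality, $P[E_a^c]\le2e^{-cn}$ for $a=0,1,2$.

\begin{lemma}\label{LLT}
Let $a\in\{0,1,2\}$, and let $\theta\in\Theta_0$ satisfy $|\theta-\theta^*|\le s^{1/2}$. Put $V=(|I_a|/n)\Var[\partial_\theta\ell_n(X,\theta)]$, and let $\varphi_V$ be the density of $N_p(0,V)$. Then the measure $P[E_a,\,G_a(\theta)+s\zeta_a\in\cdot\,]$ has a density $q$ with
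\[
|q(y)-\varphi_V(y)|\le Cs(1+|y|)^{-m}.
\]
\end{lemma}

\begin{proof}
By (\ref{trunc}), the eigenvalues of $V$ lie in $[c,C]$. Let $F$ be the Fourier transform of the measure. By Fourier inversion it suffices to prove
\begin{equation}\label{fourier}
\int\big|\partial^\alpha\{F(t)-e^{-t'Vt/2}\}\big|\,dt\le Cs\qquad(|\alpha|\le m).
\end{equation}

{\it The region $|t|\le t_0/s$.} Let $\chi$ be the characteristic function of one summand $\xi$ of $G_a(\theta)$. We have $E\xi=0$ and $E|\xi|^2\le Cs^2$. Since $|\xi|\le2$, we also have $E|\xi|^j\le Cs^3$ for $3\le j\le m$. In this region it follows that $|\chi-1|\le Ct_0^2$ and $|\partial^j\chi|\le Cs^{\min(j,3)}$ for $1\le j\le m$, with $C$ independent of $t_0$.

For small $t_0$, the derivatives of $\log\chi$ of orders $3$ to $m$ are therefore bounded by $Cs^3$. The function $\varrho(t)=|I_a|\log\chi(t)+\frac12t'Vt$ vanishes at $0$ together with its first two derivatives. Hence
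\[
|\partial^\alpha\varrho(t)|\le Cs(1+|t|)^3,\qquad|\varrho(t)|\le Cs|t|^3\le Ct_0|t|^2 .
\]
Fix $t_0$ so small that $|\varrho(t)|\le\frac14t'Vt$. Then
\[
\big|\partial^\alpha\{\chi(t)^{|I_a|}-e^{-t'Vt/2}\}\big|\le Cs(1+|t|)^Ce^{-c|t|^2}.
\]
In case (b), $F$ has the additional factor $Ee^{ist\cdot\zeta_a}$. It is $1+O(s|t|)$ and its derivatives are $O(s)$, so the estimate persists. In case (a), restriction to $E_a$ changes the derivatives by at most $Cn^me^{-cn}$, because $|G_a|\le2n$. So this region contributes at most $Cs$ to (\ref{fourier}).

{\it The region $|t|>t_0/s$.} The Gaussian term contributes $O(e^{-cn})$. In case (b), $F=0$ here. In case (a), condition on the set of good blocks. On $E_a$, the vector $G_a(\theta)$ is the sum of at least $cn$ independent copies of $s\xi'$ and an independent vector bounded by $Cn$. Here $\xi'$ is the sum of the scores of one block, conditioned on $A$.

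Uniformly in $\theta$, the vector $\xi'$ is bounded and has a bounded density. Its characteristic function $\psi$ thus satisfies $\int|\psi|^2\le C$, by Plancherel's theorem. It also satisfies $\sup_{|t|\ge t_0}|\psi(t)|\le1-c$. To see this, write $1-|\psi(t)|=E[1-\cos(t\cdot\xi'-\beta)]$ for a suitable $\beta$. For $|t|\ge t_0$, the phase $t\cdot\xi'-\beta$ is within $\epsilon$ of a multiple of $2\pi$ with probability at most $C\epsilon$, which gives the claim.

Leibniz's rule now yields $|\partial^\alpha F(t)|\le Cn^m|\psi(st)|^{cn-m}$. The integral of this over the region is $O(e^{-c'n})$ for some $c'>0$. This proves (\ref{fourier}).
\end{proof}

\begin{lemma}\label{tilted}
In cases {\rm(a)} and {\rm(b)}, every measurable maximizer $\tilde u$ of $H-g$ satisfies $|Eh(\tilde u)-Eh(\hat v_n)|\le Cs$ for all Borel functions $h$ with $|h(u)|\le1+|u|$.
\end{lemma}

\begin{proof}
By Theorem \ref{TV} and Lemma \ref{D12}, it suffices to check [D3] with $\Omega_0=E_0$. Let $u\in U_n(s^{-1/2})$ and $\theta=\theta^*+su$. By (\ref{bias}) and (\ref{trunc}), for $a=0$,
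\[
|b(u)|+\|V-\Sigma\|\le Cs(1+|u|)^2\le C .
\]
Lemma \ref{LLT} and the mean value theorem for the Gaussian density give (\ref{D3a}).

For (\ref{D3b}), condition on $\zeta_1$ and the observations in $I_1$. By Lemma \ref{LLT} with $a=2$,
\[
E[\Lambda_1^m;E_0,\,Y(u)\in B]\le E\Lambda_1^m\,\sup_yP[E_2,\,G_2(\theta)+s\zeta_2\in B-y]\le C\,\Leb(B).
\]
The same holds for $\Lambda_2$, and (\ref{D3b}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BE}]
Let $f_0$ be the function $H-g$ with $\zeta_1=\zeta_2=0$. For $z\in\R^p$, let $u(z)$ be a maximizer of $f_0(u)+sz\cdot u$, chosen measurably in $z$ and the data. We can arrange that $u(0)=\hat u_n$ on the event $\Omega_*=\{\max_iM(X_i)\le\sqrt n\}$.

{\bf (i) Removing the truncation.} Put $Z_i=sM(X_i)1\{M(X_i)>\sqrt n\}$. Then $P[Z_i>0]\le EZ_i\le Cs^3$. Truncation changes the criterion at $u$ by at most $|u|\sum_iZ_i$. So (\ref{coercive}), with $\zeta_1=\zeta_2=0$, gives
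\[
|\hat u_n|+|u(0)|\le C\Big(\Lambda+\sum_iZ_i\Big).
\]
Changing one observation changes $\Lambda$ by at most a constant, so $E[\Lambda\mid X_i]\le C$. Hence
\begin{equation}\label{remove}
E[1+|\hat u_n|+|u(0)|;\Omega_*^c]\le C\sum_i\big(E[\Lambda;Z_i>0]+EZ_i\big)\le Cs .
\end{equation}
Part (ii) of the theorem follows from (\ref{remove}) and case (a) of Lemma \ref{tilted}.

{\bf (ii) Removing the smoothing.} We now prove part (i), without [M3]. Take a nonzero real radial $C^\infty$ function supported in $B_{t_0/2}$, square its Fourier transform and normalize. The result is a rotation invariant density with moments of all orders, whose characteristic function vanishes for $|t|\ge t_0$. Let $\eta$ be the sum of two independent vectors with this density, and let $\eta'$ be an independent copy of $\eta$. Both are independent of the data. Case (b) of Lemma \ref{tilted} applies to $u(\eta)$. In view of (\ref{remove}), it remains to show that
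\begin{equation}\label{last}
E|u(\eta)-u(0)|\le Cs .
\end{equation}

Put $\Phi(z)=\max_u\{f_0(u)+sz\cdot u\}$. Testing this maximum at $u(0)$ and at $u(\eta)$, and using the optimality of $u(\eta)$, we get
\[
\Phi(\eta+\eta')\ge\Phi(0)+s(\eta+\eta')\cdot u(0)+s\big(\eta'\cdot\{u(\eta)-u(0)\}\big)_+ .
\]
On the other hand, $\Phi(\eta+\eta')\le\Phi(0)+s(\eta+\eta')\cdot u(\eta+\eta')$. Let $\gamma=E(e\cdot\eta')_+>0$, which is the same for all unit vectors $e$. Taking expectations and using the symmetry between $\eta$ and $\eta'$ gives
\[
\gamma\,E|u(\eta)-u(0)|\le2E[\eta'\cdot u(\eta+\eta')].
\]

Let $\eta^{(j)}$ be independent of $\eta$ and the data, with law $\gamma^{-1}(z_j)_+P[\eta'\in dz]$. Since $\eta'$ is symmetric,
\[
E[\eta'_j\,u_j(\eta+\eta')]=\gamma\big\{Eu_j(\eta+\eta^{(j)})-Eu_j(\eta-\eta^{(j)})\big\}.
\]
Adding $\pm\eta^{(j)}$ to one of the two summands of $\eta$ keeps us in case (b). By Lemma \ref{tilted}, both expectations on the right are within $Cs$ of $E\hat v_{n,j}$. Summing over $j$ proves (\ref{last}).

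Finally, a $1$-Lipschitz function $h$ may be normalized by $h(0)=0$, so that $|h(u)|\le|u|$. Part (i) then follows from (\ref{remove}), (\ref{last}) and Lemma \ref{tilted}.
\end{proof}

\end{document}
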